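\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\PP}{\mathcal{P}^{\circ}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\WD}{W_D^{2,r}(\Omega)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Positivity thresholds along the ground state curve of an indefinite sublinear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground state $U_q$ of
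\[
-\Delta u=a(x)u^q\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
as a function of $q\in(0,1)$, for an arbitrary weight $a\in L^r(\Omega)$, $r>N$, with $a^+\not\equiv0$. The exponents for which $U_q$ is positive and satisfies Hopf's lemma form an interval $(q_a,1)$. This answers a question of Kaufmann, Ramos Quoirin and Umezu. Moreover, $q_a=0$ if and only if $(-\Delta)^{-1}a\geq0$. After a rescaling, the curve of ground states is continuous on $[0,1]$, of class $C^1$ on $(0,1]$ even in the presence of dead cores, and analytic on $(q_a,1]$. Finally, we determine all possible pairs formed by the set of exponents with a positive solution and its subset where Hopf's lemma holds. The two sets can differ by a whole interval, even for smooth weights.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a bounded domain of class $C^\infty$. For $0<q<1$ we consider
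\[
\begin{cases}
-\Delta u=a(x)u^{q} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\leqno{(P_{a,q})}
\]
Our only standing assumption on the weight is
\[
a\in L^r(\Omega)\ \text{ for some }r\in(N,\infty),\qquad a^+\not\equiv0.
\]
Solutions are nonnegative functions in $\WD:=W^{2,r}(\Omega)\cap W_0^{1,r}(\Omega)$. They belong to $C_0^1(\Ob)$, the space of $C^1(\Ob)$ functions vanishing on $\partial\Omega$. A solution is \textit{positive} if it has no zero in $\Omega$. With $d(x):=\operatorname{dist}(x,\partial\Omega)$, we set
\[
\PP:=\{u\in C_0^1(\Ob):u\geq cd\text{ for some }c>0\}.
\]
Thus $u\in\PP$ means that $u>0$ in $\Omega$ and $\partial u/\partial\nu<0$ on $\partial\Omega$. If $a$ changes sign, a nontrivial solution can fail either condition. This leads to the sets
\begin{align*}
\EE_a&:=\{q\in(0,1):(P_{a,q})\text{ has a positive solution}\},\\
\II_a&:=\{q\in(0,1):(P_{a,q})\text{ has a solution in }\PP\}.
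\end{align*}

The \textit{ground state} $U_q$ is the nonnegative minimizer in $H_0^1(\Omega)$ of
\[
I_q(u):=\frac12\int_\Omega|\nabla u|^2-\frac1{1+q}\int_\Omega a|u|^{1+q},\qquad 0\leq q<1.
\]
In particular, $U_0$ solves the obstacle problem with force $a$ and obstacle $0$. We write $\So:=(-\Delta)^{-1}:L^r(\Omega)\to\WD$. We denote by $\lambda_1(a)$ the first positive Dirichlet eigenvalue of $-\Delta\phi=\lambda a\phi$, and by $\phi_1$ its positive eigenfunction with $\int_\Omega\phi_1^2=1$. Finally,
\[
t_*:=\exp\left(-\frac{\int_\Omega a\phi_1^2\log\phi_1}{\int_\Omega a\phi_1^2}\right).
\]

Nonnegative solutions of $(P_{a,q})$ were studied by Bandle, Pozio and Tesei \cite{BPT}. The ground state is unique \cite{KLP}, and so is the positive solution when it exists \cite{DS}. For continuous $a$, the ground state is the only solution that is positive on $\{a>0\}$ \cite{KRU21}. Hern\'andez, Mancebo and Vega \cite{HMV} proved that $\EE_a=(0,1)$ if $\So(a)\in\PP$. Other sufficient conditions for positivity appear in \cite{DH,GK14}, and $\EE_a$ was studied for $N=1$ in \cite{KM}. If $\{a>0\}$ has finitely many components, the exponents for which \textit{every} nontrivial solution lies in $\PP$ form an interval \cite{KRU17}. That interval can be strictly smaller than $\II_a$ \cite{KRU}. We refer to \cite{survey} for a survey, and to \cite{CSS} for recent work on the supports of ground states in $\mathbb{R}^N$.

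Our starting point is the following result of Kaufmann, Ramos Quoirin and Umezu. Here $\Omega_+$ is the largest open set on which $a>0$ a.e.

\setcounter{theorem}{-1}
\begin{theorem}[from {\cite[Theorems 1.2, 1.4 and 1.5]{KRU}}]\label{t0}
Suppose that $|\operatorname{supp}a^+\setminus\Omega_+|=0$.
\begin{enumerate}
\item The map $q\mapsto U_q\in\WD$ is continuous on $(0,1)$, and $U_q\in\PP$ for $q$ near $1$. As $q\to0^+$, subsequences converge in $C_0^1(\Ob)$ to a minimizer of $I_0$. The convergence takes place in $\WD$ provided that $\So(a)>0$ in $\Omega$.
\item Suppose that $|a|\leq Cd^\alpha$ near $\partial\Omega$, with $\alpha>1-\frac1N$. Then $\lambda_1(a)^{1/(1-q)}U_q\to t_*\phi_1$ in $\WD$ as $q\to1^-$, the set $\II_a$ is open, and solutions in $\PP$ are asymptotically stable.
\item If $\So(a)>0$ in $\Omega$, then $\EE_a=(0,1)$. One also has $\II_a=(0,1)$ under any of three further conditions: $a\geq0$ near $\partial\Omega$; $a$ is radial in a ball; or $\So(a)\in\PP$ and $\Omega_+$ is connected and has the inner sphere property.
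\end{enumerate}
\end{theorem}

They ask whether $\II_a$ is connected \cite[Remark 5.3]{KRU}, and they expect the decay condition in (ii) to be unnecessary \cite[Remark 1.7]{KRU}. We answer both points affirmatively and describe the curve on the whole range of exponents. For $0\leq q<1$ set
\[
V_q:=\frac{U_q^{1-q}}{1-q},\qquad \widehat U_q:=\lambda_1(a)^{\frac1{1-q}}U_q,\qquad\text{and}\qquad\widehat U_1:=t_*\phi_1.
\]

\begin{theorem}\label{t1}
The following assertions hold.
\begin{enumerate}
\item $V_q$ is nondecreasing in $q\in[0,1)$, and for $0<p<q<1$,
\begin{equation}\label{lip}
0\leq V_q-V_p\leq\frac{q-p}{p(1-q)}\|V_p\|_\infty\quad\text{in }\Omega.
\end{equation}
\item There is $q_a\in[0,1)$ such that $\II_a=\{q\in(0,1):U_q\in\PP\}=(q_a,1)$.
\item The map $q\mapsto\widehat U_q$ is continuous from $[0,1]$ to $\WD$.
\item This map is of class $C^1$ from $(0,1]$ to $C(\Ob)$, and real analytic from $(q_a,1]$ to $\WD$.
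\end{enumerate}
\end{theorem}

The sufficient conditions of Theorem \ref{t0} (iii) can be replaced by a single condition, which is also necessary.

\begin{theorem}\label{t2}
The following are equivalent:
\begin{enumerate}
\item $\So(a)\geq0$ in $\Omega$;
\item $\II_a=(0,1)$;
\item $\EE_a=(0,1)$;
\item for some sequence $q_n\to0^+$, each $(P_{a,q_n})$ has a solution that is positive a.e.
\end{enumerate}
\end{theorem}

Stability holds with explicit constants. Its energy form allows dead cores.

\begin{theorem}\label{t3}
For all $q\in[0,1)$ and $w\in H_0^1(\Omega)$,
\begin{equation}\label{stab}
I_q(w)-I_q(U_q)\geq\frac{1-q}{4}\int_\Omega\bigl|\nabla(|w|-U_q)\bigr|^2.
\end{equation}
If $q\in\II_a$, the first Dirichlet eigenvalue of $-\Delta-qaU_q^{q-1}$ is at least $(1-q)\lambda_1(1)$. In particular, $U_q$ is asymptotically stable in the linearized sense used in \cite{KRU}.
\end{theorem}

In view of Theorem \ref{t2} one might expect a single threshold, that is, $\EE_a\setminus\II_a\subset\{q_a\}$. This is false in general, but true under the following condition:
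\[
\left\{\begin{array}{l}
\text{near each connected component of $\partial\Omega$, either $a\geq0$, or}\\
\text{$c_1d^\sigma\leq-a\leq c_2d^\sigma$ for some $c_1,c_2>0$ and $\sigma\geq0$.}
\end{array}\right.\leqno{(H_\partial)}
\]
It holds, for instance, if $a\in C(\Ob)$ has no zero on $\partial\Omega$.

\begin{theorem}\label{t4}\strut
\begin{enumerate}
\item Either $\EE_a=\II_a=(0,1)$, or there are $0<q_1\leq q_2<1$ such that
\[
\II_a=(q_2,1)\qquad\text{and}\qquad\EE_a=(q_1,1)\ \text{ or }\ \EE_a=[q_1,1).
\]
\item In every $\Omega$, and for every choice of $q_1,q_2$, each possibility in (i) occurs for some sign-changing $a\in C^\infty(\Ob)$.
\item If $(H_\partial)$ holds, then $\EE_a\setminus\II_a\subset\{q_a\}$.
\end{enumerate}
\end{theorem}

Consider finally the singular problem
\[
-\Delta u=a(x)u^{-\gamma}\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\leqno{(P_s)}
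\]
Godoy and Kaufmann \cite{GK15} found the necessary condition $\So(a)>0$ for its solvability. Existence for small $\gamma$ was obtained in \cite[Corollary 1.8]{KRU} when $\So(a)\in\PP$ and $a$ satisfies the decay condition above. The exact condition is as follows.

\begin{corollary}\label{sing}
Let $N<s<r$. If $(P_s)$ has a solution in $W^{2,s}_{\rm loc}(\Omega)\cap C(\Ob)$ for some $\gamma>0$, then $\So(a)\in\PP$. Conversely, if $\So(a)\in\PP$, then for small $\gamma\geq0$ there is an analytic curve of solutions $u(\gamma)\in W_D^{2,s}(\Omega)\cap\PP$ with $u(0)=\So(a)$.
\end{corollary}

\begin{remark}\strut
\begin{enumerate}
\item Analyticity can fail at $q_a$. Indeed, take a weight with $\EE_a=\II_a=(q_a,1)$ and $q_a>0$. At some point $x$, the value $U_q(x)$ is zero for $q\leq q_a$ and positive for $q>q_a$. We do not know whether $C^1$ is the best regularity valid for all weights.
\item The unknown $u^{1-q}/(1-q)$ is classical in uniqueness proofs \cite{BPT,DS}. Taking powers of a solution to pass from one exponent to another is also a known device, see \cite{HMV,KRU17,KRU}. It gives the lower bound in \eqref{lip} and the fact that $\EE_a$ is an interval, and we claim no novelty for that argument. The resulting subsolutions have zero normal derivative, so they do not by themselves determine $\II_a$.
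\end{enumerate}
\end{remark}

Section \ref{s2} contains an energy inequality and its consequences for $U_q$. In Section \ref{s3} we compare ground states with different exponents, and in Section \ref{s4} we apply the implicit function theorem. Section \ref{s5} deals with $\EE_a\setminus\II_a$. The main theorems are proved in Section \ref{s6}.

\subsubsection*{Notation}
\begin{itemize}\setlength{\itemsep}{0pt}
\item $f^\pm:=\max(\pm f,0)$, $\chi_A$ is the indicator function of $A$, and $\Omega_\rho:=\{x\in\Omega:d(x)<\rho\}$.
\item $c$ and $C$ are positive constants that may change from line to line.
\item A \textit{subsolution} (\textit{supersolution}) is a nonnegative $u\in H^1(\Omega)\cap C(\Ob)$ with $-\Delta u\leq au^q$ (respectively $\geq$) in the weak sense. No boundary condition is implied.
\item We write $U_q[a]$ when the weight varies.
\end{itemize}

\section{The ground state solution}\label{s2}

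The next lemma is a quantitative form of the Picone type arguments of \cite{BF,BO,KRU21}. For $a\equiv1$, a related comparison principle is proved in \cite{BPZ}.

\begin{lemma}\label{energy}
Let $q\in(0,1)$, and let $u,w\in H^1(\Omega)\cap L^\infty(\Omega)$ be nonnegative with $w-u\in H_0^1(\Omega)$. Suppose that $u$ is a solution, or that $u$ is a supersolution and $w\geq u$, or that $u$ is a subsolution and $w\leq u$. Then
\[
I_q(w)-I_q(u)\geq\frac{1-q}4\int_\Omega|\nabla(w-u)|^2-\frac1{1+q}\int_{\{u=0\}}aw^{1+q}.
\]
\end{lemma}

\begin{proof}
For $\eps>0$ put
\[
t:=\frac{w+\eps}{u+\eps},\qquad\psi:=\frac{(w+\eps)^{1+q}-(u+\eps)^{1+q}}{(1+q)(u+\eps)^q}\in H_0^1(\Omega).
\]
Then $\nabla\psi=t^q\nabla w-\frac{1+qt^{1+q}}{1+q}\nabla u$. Completing the square, we find
\begin{multline*}
\frac12|\nabla w|^2-\frac12|\nabla u|^2-\nabla u\cdot\nabla\psi-\frac{1-q}4|\nabla(w-u)|^2\\
=\frac{1+q}4\Bigl|\nabla w-\frac{2t^q-1+q}{1+q}\nabla u\Bigr|^2+\frac{t^q(1-q+qt-t^q)}{1+q}|\nabla u|^2.
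\end{multline*}
The right-hand side is nonnegative, since $t^q\leq1-q+qt$. As $\psi$ has the sign of $w-u$, in all three cases $\int_\Omega\nabla u\cdot\nabla\psi\geq\int_\Omega au^q\psi$. By dominated convergence, the last integral tends to $\frac1{1+q}\int_{\{u>0\}}a(w^{1+q}-u^{1+q})$ as $\eps\to0$. The lemma follows.
\end{proof}

\begin{proposition}\label{gs}
For each $q\in[0,1)$, the functional $I_q$ has a unique nonnegative minimizer $U_q$, and \eqref{stab} holds. In addition:
\begin{enumerate}
\item $0\not\equiv U_q\in\WD$ and $a\leq0$ a.e.\ on $\{U_q=0\}$. If $q>0$ then $U_q$ solves $(P_{a,q})$, while $-\Delta U_0=a\chi_{\{U_0>0\}}$.
\item Let $q>0$. Every subsolution $z$ vanishing on $\partial\Omega$ satisfies $z\leq U_q$. Every supersolution $w$ with $a\leq0$ a.e.\ on $\{w=0\}$ satisfies $U_q\leq w$. In particular, a solution that is positive a.e.\ on $\{a>0\}$ equals $U_q$.
\item If $a_n\to a$ in $L^r(\Omega)$ and $(0,1)\ni q_n\to q\in[0,1)$, then $U_{q_n}[a_n]\to U_q[a]$ in $C_0^1(\Ob)$. If $q>0$, the convergence holds in $\WD$.
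\end{enumerate}
\end{proposition}

\begin{proof}
The functional is coercive and weakly lower semicontinuous, and $I_q(u)=I_q(|u|)$. So it has a minimizer $U\geq0$.

Let first $q>0$. By standard regularity, $U\in\WD$ solves $(P_{a,q})$. For $0\leq\psi\in C_c^\infty(\Omega)$ and $t>0$ set
\[
R_t:=t^{-1-q}\bigl[(U+t\psi)^{1+q}-U^{1+q}-(1+q)tU^q\psi\bigr].
\]
Then $0\leq R_t\leq\psi^{1+q}$, and $R_t\to\psi^{1+q}\chi_{\{U=0\}}$ pointwise as $t\to0$. Moreover,
\[
0\leq\frac{I_q(U+t\psi)-I_q(U)}{t^{1+q}}=\frac{t^{1-q}}2\int_\Omega|\nabla\psi|^2-\frac1{1+q}\int_\Omega aR_t.
\]
Hence $\int_{\{U=0\}}a\psi^{1+q}\leq0$ for all such $\psi$. Thus $a\leq0$ a.e.\ on $\{U=0\}$, and in particular $U\not\equiv0$. We apply Lemma \ref{energy} to the pair $(U,\min(|w|,k))$ and let $k\to\infty$. This gives \eqref{stab}, and therefore uniqueness.

Let $z,w$ be as in (ii). We apply Lemma \ref{energy} to the pairs $(w,\max(z,w))$ and $(z,\min(z,w))$. The integral over the zero set is nonpositive for the first pair and zero for the second. Adding the two inequalities gives
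\[
0=I_q(\max(z,w))+I_q(\min(z,w))-I_q(z)-I_q(w)\geq\frac{1-q}2\int_\Omega|\nabla(z-w)^+|^2.
\]
So $z\leq w$. Since $U_q$ can play either role, (ii) follows.

For $q=0$, the functional is quadratic and strictly convex on the cone of nonnegative functions. Hence $U_0$ is unique and
\[
\int_\Omega\nabla U_0\cdot\nabla(w-U_0)\geq\int_\Omega a(w-U_0)\quad\text{for }0\leq w\in H_0^1(\Omega).
\]
This gives \eqref{stab}, and also $-\Delta U_0\geq a$.

For $q>0$ the maximum principle yields $U_q\leq\|U_q\|_\infty^q\So(a^+)$, so that
\begin{equation}\label{apriori}
\|U_q\|_\infty^{1-q}\leq\|\So(a^+)\|_\infty.
\end{equation}
The sequence in (iii) is therefore bounded in $\WD$ and precompact in $C_0^1(\Ob)$. Comparing energies with a fixed function in $C_c^\infty(\Omega)$, we see that every limit point minimizes $I_q$, and so equals $U_q$. If $q>0$, the right-hand sides of the equations converge in $L^r(\Omega)$. This proves (iii).

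If $q=0$, the same limit shows that $U_0\in\WD$ and $-\Delta U_0=a$ in $\{U_0>0\}$. On $\{U_0=0\}$ we have $a\leq-\Delta U_0=0$ a.e., which completes (i).
\end{proof}

We also need Hopf's lemma for a singular potential. Results of this kind are known (see \cite{PW} and its references), and we include a short proof.

\begin{lemma}\label{hopf}
Let $u\in\WD$ be positive in $\Omega$, and suppose that $-\Delta u+fu/d\geq0$ with $0\leq f\in L^r(\Omega)$. Then $u\in\PP$.
\end{lemma}

\begin{proof}
Fix a nontrivial $0\leq g\in C_c^\infty(\Omega)$, so that $\So(g)\in\PP$. Since $|z|\leq\|\nabla z\|_\infty d$ for $z\in C_0^1(\Ob)$, the operator $K_\rho z:=\So(\chi_{\Omega_\rho}fz/d)$ has norm at most $C\|f\|_{L^r(\Omega_\rho)}$ on $C_0^1(\Ob)$. For small $\rho$ we thus have $z:=(\mathrm{Id}+K_\rho)^{-1}\So(g)\in\PP$ and $-\Delta z+fz/d=0$ in $\Omega_\rho$. Choose $\eps>0$ with $\eps z\leq u$ in $\Omega\setminus\Omega_\rho$. Testing with $(\eps z-u)^+$ gives $\eps z\leq u$ in $\Omega$.
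\end{proof}

\section{Comparison of different exponents}\label{s3}

For $0\leq p<q<1$ and $\eta\geq0$ define
\[
H_\eta(s):=\bigl[(1-q)(v+\eta)\bigr]^{\frac1{1-q}},\qquad\text{where }v=v(s):=\frac{s^{1-p}}{1-p}.
\]
Then $V_q-V_p-\eta$ has the same sign as $U_q-H_\eta(U_p)$. For $s>0$ one computes
\begin{equation}\label{H}
s^pH_\eta'=H_\eta^q,\qquad\frac{sH_\eta''}{H_\eta'}=\frac{(q-p)v-p(1-q)\eta}{(1-q)(v+\eta)}.
\end{equation}
We shall use that $-\Delta H(u)\leq-H'(u)\Delta u$ weakly whenever $u\in W^{2,r}(\Omega)$ and $H$ is convex and $C^1$. This follows by smoothing $H$.

\begin{proposition}\label{mono}
Assertion (i) of Theorem \ref{t1} holds.
\end{proposition}

\begin{proof}
The function $H_0$ is convex and $C^1$ on $[0,\infty)$, with $H_0(0)=H_0'(0)=0$. By \eqref{H}, $H_0(U_p)$ is a subsolution of $(P_{a,q})$, also when $p=0$. Hence $H_0(U_p)\leq U_q$, that is, $V_p\leq V_q$.

Now let $p>0$ and $\eta>\frac{q-p}{p(1-q)}\|V_p\|_\infty$. For small $\delta>0$, \eqref{H} shows that $H_\eta$ is concave on $(0,\|U_p\|_\infty+\delta]$. So $w:=H_\eta(U_p+\delta)>0$ satisfies
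\[
-\Delta w\geq a_\delta w^q,\qquad a_\delta:=a\Bigl(\frac{U_p}{U_p+\delta}\Bigr)^p,
\]
and $U_q[a_\delta]\leq w$. As $\delta\to0$, $a_\delta\to\tilde a:=a\chi_{\{U_p>0\}}$ in $L^r(\Omega)$. Also $\tilde a\geq a$, by Proposition \ref{gs} (i). Parts (ii) and (iii) of that proposition now give $U_q[a]\leq U_q[\tilde a]\leq H_\eta(U_p)$. Thus $V_q\leq V_p+\eta$.
\end{proof}

\begin{proposition}\label{pos}
Let $q\in(0,1)$. Then $V_q\geq\So(a)+cd$ for some $c>0$. Moreover, $U_q\in\PP$ if $\So(a)\geq0$, or if $U_p\in\PP$ for some $p\in(0,q)$.
\end{proposition}

\begin{proof}
Write $U=U_q$. For $0<\delta\leq1$, the function $v_\delta:=\frac{(U+\delta)^{1-q}-\delta^{1-q}}{1-q}$ lies in $\WD$, and
\[
-\Delta v_\delta=a\Bigl(\frac U{U+\delta}\Bigr)^q+\frac{q|\nabla U|^2}{(U+\delta)^{1+q}}\geq a\Bigl(\frac U{U+\delta}\Bigr)^q+g,\qquad g:=\frac{q|\nabla U|^2}{(U+1)^{1+q}}.
\]
We apply $\So$ and let $\delta\to0$. Since $a\chi_{\{U>0\}}\geq a$, we get $V_q\geq\So(a)+\So(g)$. Here $\So(g)\in\PP$, because $0\leq g\not\equiv0$.

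If $\So(a)\geq0$, it follows that $V_q\geq cd$. If $U_p\in\PP$, the same bound follows from $V_q\geq V_p\geq cd^{1-p}$. In both cases $U>0$ in $\Omega$ and
\[
-\Delta U\geq-\frac{a^-}{(1-q)V_q}\,U\geq-\frac{Ca^-}{d}\,U.
\]
Lemma \ref{hopf} gives $U\in\PP$.
\end{proof}

To treat $q\to0^+$ we need a vanishing criterion that does not require $a$ to be negative on an open set.

\begin{lemma}\label{dead}
Given $\bar q\in(0,1)$, there are $\eps_0,\eps_1>0$, depending only on $N,r,\bar q$, with the following property. Let $0<q\leq\bar q$, $\kappa>0$ and $B_\rho(x_0)\subset\Omega$. Suppose that
\[
\int_{B_t(x_0)}|a+\kappa|^r\leq(\eps_1\kappa)^rt^N\quad\text{for }0<t\leq\rho,
\]
and that $U_q\leq\eps_0(\kappa\rho^2)^{1/(1-q)}$ in $B_\rho(x_0)$. Then $U_q(x_0)=0$.
\end{lemma}

\begin{proof}
Let $k:=2/(1-\bar q)$, and define $\eps_0\in(0,1)$ by $4k(k+N-2)\eps_0^{1-\bar q}=1$. By iteration, it suffices to prove the bound on $U_q$ with $\rho/2$ in place of $\rho$. Set
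\[
u(y):=(\kappa\rho^2)^{-\frac1{1-q}}U_q(x_0+\rho y),\qquad f(y):=|1+a(x_0+\rho y)/\kappa|.
\]
In $B_1$ we have $u\leq\eps_0<1$ and $-\Delta u+u^q\leq f$, with $\|f\|_{L^r(B_1)}\leq\eps_1$. The solution of $-\Delta z=f$ in $B_1$, $z=0$ on $\partial B_1$, satisfies $0\leq z\leq C(N,r)\eps_1$.

Fix $y_0\in B_{1/2}$ and put $w(y):=\eps_0(2|y-y_0|)^k$. In $B_{1/2}(y_0)$ we have $\Delta w=w^{\bar q}\leq w^q$, so that $-\Delta(w+z)+(w+z)^q\geq f$. On the boundary of this ball, $u\leq w$. The weak comparison principle gives $u(y_0)\leq z(y_0)$. We choose $\eps_1$ with $C(N,r)\eps_1\leq4^{-1/(1-\bar q)}\eps_0$. Then $u\leq4^{-1/(1-q)}\eps_0$ in $B_{1/2}$, as required.
\end{proof}

\begin{proposition}\label{zero}
For a.e.\ $x_0\in Z:=\{U_0=0\}\cap\{a<0\}$ we have $U_q(x_0)=0$ for all sufficiently small $q>0$. Moreover, $U_q\to U_0$ in $\WD$ as $q\to0^+$.
\end{proposition}

\begin{proof}
Since $r>N$, the field $\nabla U_0\in W^{1,r}$ is differentiable a.e. It vanishes at the interior zeros of $U_0$, so its derivative vanishes at almost all of them. Thus a.e.\ $x_0\in Z$ is an $L^r$ Lebesgue point of $a$ at which $U_0(x)=o(|x-x_0|^2)$.

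At such a point take $\kappa:=-a(x_0)$ and $\bar q:=1/2$. For some small $\rho$, the integral condition of Lemma \ref{dead} holds and $U_0\leq\frac12\eps_0\kappa\rho^2$ in $B_\rho(x_0)$. As $U_q\to U_0$ uniformly, the lemma applies for all small $q$. This proves the first assertion.

Since $a=0$ a.e.\ on $\{U_0=0\}\setminus Z$, it follows that $aU_q^q\to a\chi_{\{U_0>0\}}$ a.e.\ in $\Omega$. By \eqref{apriori} and dominated convergence, $\Delta U_q\to\Delta U_0$ in $L^r(\Omega)$.
\end{proof}

We turn to differentiability. Let $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ have compact support in $\{U_q>0\}$. Testing the equation with $\varphi^2/U_q$ gives Picone's inequality
\begin{equation}\label{picone}
\int_{\{U_q>0\}}aU_q^{q-1}\varphi^2\leq\int_\Omega|\nabla\varphi|^2.
\end{equation}

\begin{proposition}\label{C1}
The map $q\mapsto U_q$ is of class $C^1$ from $(0,1)$ to $C(\Ob)$.
\end{proposition}

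\begin{proof}
Fix $\alpha\in(0,\frac12)$. For $\alpha\leq p<q\leq1-\alpha$ let $\psi_{p,q}:=(U_q-U_p)/(q-p)$. In this range of exponents, and for bounded $v$, both partial derivatives of $(q,v)\mapsto((1-q)v)^{1/(1-q)}$ are bounded by $Cv^\alpha$. So \eqref{lip} and \eqref{apriori} give
\begin{equation}\label{quot}
|\psi_{p,q}|\leq CV_q^\alpha\leq C.
\end{equation}
By \eqref{stab} and \eqref{quot},
\begin{align*}
\frac{1-p}4\int_\Omega|\nabla(U_q-U_p)|^2&\leq I_p(U_q)-I_p(U_p)+I_q(U_p)-I_q(U_q)\\
&=\int_\Omega a\int_{U_p}^{U_q}(s^q-s^p)\,ds\,dx\leq C(q-p)^2.
\end{align*}
Hence the quotients are also bounded in $H_0^1(\Omega)$.

Fix $q\in(\alpha,1-\alpha)$, and write $U:=U_q$ and $D:=\{U>0\}$. Let $p_n<q_n$ both tend to $q$. The functions $\psi_n:=\psi_{p_n,q_n}$ satisfy $-\Delta\psi_n=a(f_n\psi_n+g_n)$ in $D$, where $f_n\to qU^{q-1}$ and $g_n\to U^q\log U$ locally uniformly. By interior estimates, a subsequence converges locally uniformly in $D$ and weakly in $H_0^1(\Omega)$. By \eqref{quot}, it converges uniformly on $\Ob$. Its limit $\psi\in H_0^1(\Omega)\cap C(\Ob)$ satisfies
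\begin{equation}\label{lin}
-\Delta\psi-qaU^{q-1}\psi=aU^q\log U\ \text{ in }D,\qquad\psi=0\ \text{ on }\Ob\setminus D.
\end{equation}

This problem has only one solution in $H_0^1(\Omega)\cap C(\Ob)$. Indeed, let $z$ be the difference of two solutions. For $\eps>0$, the function $\varphi:=(z-\eps)^+$ has compact support in $D$. Testing with $\varphi^2/z$ and using \eqref{picone}, we get
\[
\int_{\{z>\eps\}}\Bigl(1-\frac{\eps^2}{z^2}\Bigr)|\nabla z|^2=q\int_DaU^{q-1}\varphi^2\leq q\int_\Omega|\nabla z^+|^2.
\]
Letting $\eps\to0$ gives $z^+=0$, since $q<1$. Likewise $z^-=0$.

Consequently $\psi_{p_n,q_n}$ converges in $C(\Ob)$ to the solution of \eqref{lin}, for every choice of $p_n<q_n$ tending to $q$. The curve is thus strictly differentiable at every point, and so it is $C^1$.
\end{proof}

\section{An implicit function theorem approach}\label{s4}

No decay of $a$ is needed to differentiate $au^q$ on $\PP$, because the increments of $u$ are themselves bounded by a multiple of $d$. Differentiability on the positive cone is also the basis of \cite{HMV}.

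\begin{lemma}\label{anal}
The map $(q,u)\mapsto au^q$ is real analytic from $(0,\infty)\times\PP$ to $L^r(\Omega)$. If $N<s<r$, it is real analytic from $(\frac1r-\frac1s,\infty)\times\PP$ to $L^s(\Omega)$.
\end{lemma}

\begin{proof}
Write $au^q=a\,d^q\exp(q\log(u/d))$. The map $u\mapsto u/d$ is bounded and linear from $C_0^1(\Ob)$ to the Banach algebra $L^\infty(\Omega)$. It sends $\PP$ into the open set of functions with positive essential infimum, where $\log$ is analytic. Finally, $q\mapsto d^q$ is holomorphic from $\{\operatorname{Re}q>0\}$ to $L^\infty(\Omega)$, and from $\{\operatorname{Re}q>-1/t\}$ to $L^t(\Omega)$. For the second assertion take $\frac1t=\frac1s-\frac1r$.
\end{proof}

\begin{proposition}\label{open}
The set $\II_a$ is open, and $q\mapsto U_q\in\WD$ is analytic on it. For $q\in\II_a$ and $\varphi\in H_0^1(\Omega)$,
\begin{equation}\label{coer}
\int_\Omega\bigl(|\nabla\varphi|^2-qaU_q^{q-1}\varphi^2\bigr)\geq(1-q)\int_\Omega|\nabla\varphi|^2.
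\end{equation}
\end{proposition}

\begin{proof}
Let $q\in\II_a$. By Proposition \ref{gs} (ii), $U_q\in\PP$, so $U_q^{q-1}\leq C/d$. We have $\int_\Omega|a|\varphi^2/d\leq C\int_\Omega|\nabla\varphi|^2$. For $N\geq2$ this follows from the inequalities of H\"older, Hardy and Sobolev, and for $N=1$ from $\varphi^2\leq d\int_\Omega|\varphi'|^2$. So \eqref{picone} extends to $H_0^1(\Omega)$ by density, which proves \eqref{coer}.

The operator $-\Delta-qaU_q^{q-1}:\WD\to L^r(\Omega)$ is a compact perturbation of $-\Delta$, since $|aU_q^{q-1}\varphi|\leq C|a|\,\|\nabla\varphi\|_\infty$. It is injective by \eqref{coer}, hence an isomorphism. By Lemma \ref{anal} and the analytic implicit function theorem, an analytic curve of solutions in $\PP$ passes through $(q,U_q)$. These solutions are ground states by Proposition \ref{gs} (ii).
\end{proof}

\begin{proposition}\label{one}
All $q<1$ close to $1$ belong to $\II_a$. The map $q\mapsto\widehat U_q\in\WD$, with $\widehat U_1=t_*\phi_1$, extends analytically to a neighborhood of $q=1$.
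\end{proposition}

\begin{proof}
It is classical that $\lambda_1:=\lambda_1(a)$ is simple, that $\phi_1\in\WD$ is positive in $\Omega$, and that $\int_\Omega a\phi_1^2>0$ (see \cite{dF}). By Lemma \ref{hopf}, $\phi_1\in\PP$. Hence
\[
\mathcal F(q,\mu,w):=\Bigl(-\Delta w-\mu aw^q,\ \int_\Omega\phi_1w-1\Bigr)\in L^r(\Omega)\times\mathbb{R}
\]
is analytic near its zero $(1,\lambda_1,\phi_1)\in\mathbb{R}^2\times\WD$. Its derivative there with respect to $(\mu,w)$ is
\[
(\tau,\varphi)\mapsto\Bigl(-\Delta\varphi-\lambda_1a\varphi-\tau a\phi_1,\ \int_\Omega\phi_1\varphi\Bigr),
\]
a Fredholm operator of index zero. If $(\tau,\varphi)$ is in its kernel, testing with $\phi_1$ gives $\tau=0$, and then $\varphi=0$ by simplicity. We thus obtain analytic functions $\mu(q)>0$ and $w(q)\in\PP$ near $q=1$, with $\mathcal F(q,\mu(q),w(q))=0$, $\mu(1)=\lambda_1$ and $w(1)=\phi_1$.

For $q<1$, the function $\mu(q)^{-1/(1-q)}w(q)\in\PP$ solves $(P_{a,q})$, so it equals $U_q$. Therefore
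\[
\widehat U_q=\exp\Bigl(\frac{\log\mu(q)-\log\mu(1)}{q-1}\Bigr)\,w(q).
\]
The right-hand side is analytic across $q=1$, where its value is $e^{\mu'(1)/\lambda_1}\phi_1$. We differentiate $-\Delta w=\mu aw^q$ at $q=1$ and test with $\phi_1$. This gives
\[
\mu'(1)\int_\Omega a\phi_1^2+\lambda_1\int_\Omega a\phi_1^2\log\phi_1=0,
\]
that is, $e^{\mu'(1)/\lambda_1}=t_*$.
\end{proof}

\section{Positive solutions outside $\PP$}\label{s5}

\subsection{Weights with a single threshold}

\begin{proposition}\label{nogap}
If $(H_\partial)$ holds and $p\in\EE_a$, then $(p,1)\subset\II_a$.
\end{proposition}

\begin{proof}
Let $q\in(p,1)$, $u:=U_p$, $w:=U_q$ and $z:=H_0(u)$. Then $w\geq z>0$ in $\Omega$, and
\[
-\Delta(w-z)+qa^-z^{q-1}(w-z)\geq H_0''(u)|\nabla u|^2.
\]
The right-hand side is nonnegative and nontrivial, and the potential is in $L^r_{\rm loc}(\Omega)$. By the strong maximum principle, $V_q>V_p$ in $\Omega$.

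Let $\Gamma$ be a component of $\partial\Omega$. We must show that $w\geq cd$ near $\Gamma$. If $a\geq0$ there, this is Hopf's lemma. Otherwise $c_1d^\sigma\leq-a\leq c_2d^\sigma$ in a thin collar $T\subset\Omega$ of $\Gamma$. Let $\Sigma:=\partial T\cap\Omega$.

\textit{Step 1: $w\geq cu$ in $T$.} For $\eta>0$ define $s_0$ by $(q-p)v(s_0)=(1-q)\eta$. We fix $\eta$ so small that $V_q\geq V_p+\eta$ and $u\geq s_0$ on $\Sigma$. Since $H_\eta(s_0)^{1-q}=s_0^{1-p}$, \eqref{H} gives $s_0H_\eta'(s_0)=H_\eta(s_0)$. It also gives $H_\eta''>0$ on $[s_0,\infty)$. Hence
\[
H(s):=H_\eta(s_0)\,s/s_0\ \text{ for }0\leq s\leq s_0,\qquad H(s):=H_\eta(s)\ \text{ for }s\geq s_0
\]
defines a convex $C^1$ function. It satisfies $s^pH'\geq H^q$. Indeed, equality holds for $s\geq s_0$, and for $s\leq s_0$ the inequality reads $(s/s_0)^p\geq(s/s_0)^q$. As $a\leq0$ in $T$, we get $-\Delta H(u)\leq aH(u)^q$ in $T$. Also $H(u)\leq w$ on $\partial T$. Testing with $(H(u)-w)^+$ gives $w\geq H(u)\geq H'(0)u$ in $T$.

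\textit{Step 2: a pointwise lower bound.} Let $x$ be close to $\Gamma$ and $\rho:=d(x)/4$. In $B_\rho(x)$ we have $\Delta u\geq c_1\rho^\sigma u^p$. For a small $c$ independent of $x$, the function $y\mapsto(c\rho^\sigma|y-x|^2)^{1/(1-p)}$ satisfies the opposite inequality. Since $u(x)>0$, it cannot dominate $u$ on $\partial B_\rho(x)$. With Step 1, this gives
\[
\sup_{B_\rho(x)}w\geq c\rho^{(2+\sigma)/(1-p)}.
\]
Put $t:=\rho^{(2+\sigma)/(1-q)}$. In $B_{2\rho}(x)$,
\[
0\leq\Delta(w+t)\leq C\rho^\sigma t^{q-1}(w+t)=C\rho^{-2}(w+t).
\]
By Harnack's inequality, $\sup_{B_\rho(x)}w\leq C(w(x)+t)$. As $q>p$, the term $t$ can be absorbed for small $\rho$. Thus $w\geq cd^{(2+\sigma)/(1-p)}$ near $\Gamma$.

\textit{Step 3.} By Step 2, $\Delta w\leq Cd^{\omega-2}w$ near $\Gamma$, where $\omega:=(2+\sigma)\frac{q-p}{1-p}>0$. For $0<\alpha<\min(1,\omega)$, the function $\psi:=d+d^{1+\alpha}$ satisfies
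\[
\Delta\psi=\alpha(1+\alpha)d^{\alpha-1}+O(1)\geq Cd^{\omega-2}\psi
\]
in a thinner collar. There the maximum principle gives $w\geq c\psi\geq cd$.
\end{proof}

\subsection{Weights with two prescribed thresholds}

We first reduce the construction to one dimension. Call $b\in C^\infty([0,2])$ \textit{admissible} if it changes sign, is symmetric about $1$, and vanishes near $1$. We write $y_q$ for its ground state on $(0,2)$. By uniqueness $y_q$ is symmetric, hence constant near $1$. On each component of $\{b>0\}$ it is concave and nontrivial, hence positive.

\begin{lemma}\label{red}
For every admissible $b$ there is a sign-changing $a\in C^\infty(\Ob)$ with $\EE_a=\EE_b$ and $\II_a=\II_b$.
\end{lemma}

\begin{proof}
Let $h:=\So(g)\in\PP$, with $0\leq g\in C_c^\infty(\Omega)$ nontrivial. After multiplying $g$ by a large constant, we have $\max h>1$, and $\Delta h=0$ and $\nabla h\neq0$ on $\{h\leq1\}$. Set $a:=b(\min(h,1))|\nabla h|^2$. Then $y_q(\min(h,1))$ solves $(P_{a,q})$ and is positive on $\{a>0\}$. By Proposition \ref{gs} (ii) it equals $U_q$, and the lemma follows.
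\end{proof}

\begin{lemma}\label{touch}
Let $b$ be admissible and $p\in(0,1)$. If $y_p$ has exactly one zero $z$ in $(0,1]$, and $b(z)<0$, then $\EE_b=(p,1)$.
\end{lemma}

\begin{proof}
By Proposition \ref{mono}, it suffices to show that $y_q(z)>0$ for $q>p$. Suppose that $y_q(z)=0$, and let $t\in\{p,q\}$. Then $y_t(z)=y_t'(z)=0$, and $y_t$ is positive and convex just to the right of $z$. Multiplying the equation by $y_t'$ and integrating, we get $\frac12(y_t')^2\sim\frac{|b(z)|}{1+t}y_t^{1+t}$. A second integration gives
\[
\frac{y_t(x)^{1-t}}{1-t}\sim\frac{1-t}{2(1+t)}\,|b(z)|\,(x-z)^2\quad\text{as }x\to z^+.
\]
The coefficient is strictly decreasing in $t$. This contradicts Proposition \ref{mono}.
\end{proof}

Our weights will be negative on thin layers accumulating at $0$. The masses of the layers determine $\II_b$, and their widths determine $\EE_b$.

Fix $p\in(0,1)$. Fix also $\zeta\in C^\infty([0,1])$, positive in $(0,1)$, vanishing to infinite order at both ends, and with integral $1$. For an interval $J$ put $\zeta_J(x):=|J|^{-1}\zeta((x-\inf J)/|J|)$. Let $m\geq3$ be an integer, and let $(\delta_n)_{n\geq m}$ satisfy
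\begin{equation}\label{width}
e^{-\Lambda n}\leq\delta_n\leq e^{-2n}\quad\text{for some }\Lambda\geq2.
\end{equation}
For $n\geq m$ set
\[
L_n:=\Bigl[\frac1n,\frac1n+\delta_n\Bigr],\quad J_n:=\Bigl(\frac1n+\delta_n,\frac1{n-1}\Bigr),\quad s_n:=e^{-n^2},\quad\kappa_n:=s_n^{1-p}e^{2pn}.
\]
Note that $|J_n|\geq n^{-2}$. Define $Y$ on $[0,1]$ by $Y(0)=Y'(0)=0$ and
\[
Y''=\begin{cases}
(2s_n-s_{n+1})\zeta_{L_n}&\text{on }L_n,\ n\geq m,\\
-s_n\zeta_{J_n}&\text{on }J_n,\ n>m,\\
-2s_m\zeta_{J_m}&\text{on }J_m,\\
0&\text{on }[\frac1{m-1},1].
\end{cases}
\]
Thus $Y'$ increases from $s_{n+1}$ to $2s_n$ on $L_n$. On $J_n$ it decreases to $s_n$, or to $0$ if $n=m$. We extend $Y$ symmetrically to $[0,2]$ and put
\begin{equation}\label{b}
b:=-Y''/Y^p.
\end{equation}

Below, $A\lesssim B$ means that $A\leq n^CB$ for all $n\geq m$, and $A\approx B$ means $A\lesssim B\lesssim A$. Here $C$ depends only on $p$, $\zeta$ and the exponent $q$ under consideration. \textit{It does not depend on $m$ or on the sequence $(\delta_n)$.}

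On $L_n$ we have $s_{n+1}|J_{n+1}|\leq Y\leq2s_{n+1}+2s_n\delta_n$, so $Y\approx s_{n+1}$ by \eqref{width}. On $J_n$, concavity gives $cs_n(x-\inf J_n)\leq Y\leq2s_n$. Therefore
\begin{equation}\label{best}
-b\approx\kappa_n\zeta_{L_n}\text{ on }L_n,\qquad b\gtrsim s_n^{1-p}\zeta_{J_n}\text{ on }J_n,\qquad\int_{J_n}b\lesssim s_n^{1-p}.
\end{equation}
The same bounds and \eqref{width} give $|b^{(k)}|\leq e^{C_kn}s_n^{1-p}$ on $L_n\cup J_n$, with $C_k$ independent of $n$. So $b$ extends smoothly to $0$ and is admissible. Also $y_p=Y$, since $Y$ is a positive solution.

For every $q\in(0,1)$, the function $y_q$ is positive on $\overline{J_n}$. Indeed, at a zero of $y_q$ in $(0,2)$ the derivative vanishes too, and this is incompatible with $y_q$ being concave and positive in $J_n$. Since $y_q$ is constant on $[\frac1{m-1},1]$, \textit{all zeros of $y_q$ in $(0,1]$ are interior points of the layers $L_n$.}

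\begin{lemma}\label{upper}
The weight \eqref{b} satisfies $\II_b=(p,1)$.
\end{lemma}

\begin{proof}
Since $Y'(0)=0$, Proposition \ref{pos} gives $\II_b\subset(p,1)$. Let $q>p$ and $y:=y_q$. By Proposition \ref{mono}, $y^{1-q}\geq cY^{1-p}>0$ in $(0,2)$. Suppose that $y'(0)=0$. Define $\sigma_n$ and $\theta_n$ by
\[
\sigma_n:=\max_{[0,1/(n-1)]}y',\qquad\sigma_n^{1-q}=s_n^{1-p}e^{n\theta_n}.
\]
Then $y\leq\sigma_n$ on $[0,\frac1{n-1}]$. It follows that $\sigma_n^{1-q}\geq cY(\frac1{n-1})^{1-p}\gtrsim s_n^{1-p}$. Let $K_n:=\int_{L_n}|b|\approx\kappa_n$. Integrating the equation from $0$ gives $\sigma_n^{1-q}\leq\sum_{k\geq n}K_k\lesssim\kappa_n$. Hence
\[
\theta:=\limsup_{n\to\infty}\theta_n\in[0,2p].
\]

On $L_n$ we have $y\leq\sigma_{n+1}+\delta_n\sigma_n$, and on $J_n$ the derivative $y'$ decreases. Consequently
\[
\sigma_n\leq\sigma_{n+1}+K_n\sigma_{n+1}^q+K_n\delta_n^q\sigma_n^q.
\]
So, for each $n$, at least one of the following holds:
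\[
\sigma_n\leq3\sigma_{n+1},\qquad\sigma_n\leq3K_n\sigma_{n+1}^q,\qquad\sigma_n^{1-q}\leq3K_n\delta_n^q.
\]
We insert the estimates
\[
\sigma_{n+1}^{1-q}\leq s_n^{1-p}e^{(\theta-2(1-p)+o(1))n},\qquad K_n=s_n^{1-p}e^{(2p+o(1))n},\qquad\delta_n\leq e^{-2n},
\]
and let $n\to\infty$. The result is
\[
\theta\leq\max\{\theta-2(1-p),\ q\theta-2(q-p),\ -2(q-p)\}.
\]
This is impossible for $\theta\geq0$. Thus $y'(0)>0$, and $q\in\II_b$ by symmetry.
\end{proof}

\begin{lemma}\label{layer}
Let $b$ be given by \eqref{b}, and let $0<q\leq p$. There is $C_0=C_0(p,q,\zeta)$ such that, for all $n\geq m$:
\begin{enumerate}
\item if $e^{2pn}\delta_n^q<n^{-C_0}$, then $y_q>0$ on $L_n$;
\item if $e^{2pn}\delta_n^q>n^{C_0}$, then $y_q$ vanishes at the midpoint of $L_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y_q$ and $M_n:=\sup_{J_n}y>0$. Proposition \ref{mono} gives $M_n^{1-q}\leq Cs_n^{1-p}$. By concavity, $y\geq M_n/4$ on the middle half of $J_n$. Green's formula on $J_n$ and \eqref{best} then give $M_n\gtrsim s_n^{1-p}M_n^q$. Therefore
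\begin{equation}\label{M}
M_n^{1-q}\approx s_n^{1-p}.
\end{equation}
On $J_n$ we have $|y'|\leq M_n/|J_n|+M_n^q\int_{J_n}b\lesssim M_n$. The layer $L_n$ lies between $J_{n+1}$ and $J_n$, the function $y$ is convex on it, and $M_{n+1}\lesssim M_n$. Hence
\begin{equation}\label{slope}
|y'|\lesssim M_n\quad\text{on }L_n.
\end{equation}

(i) Suppose that $y(z)=0$ for some $z\in L_n$, and let $\sigma:=y'(\frac1n+\delta_n)$. Then $y'(z)=0$, and $y\leq\sigma\delta_n$ on $[z,\frac1n+\delta_n]$. Integrating the equation over this interval gives $\sigma\lesssim\kappa_n(\sigma\delta_n)^q$. Since $y'\leq\sigma$ on $[z,\frac1{n-1}]$, we also have $M_n\leq\sigma$. By \eqref{M}, $s_n^{1-p}\lesssim\kappa_n\delta_n^q$, that is, $e^{2pn}\delta_n^q\gtrsim1$.

(ii) Suppose that $y(z)>0$ at the midpoint $z$ of $L_n$. We assume $y'(z)\geq0$; otherwise we argue to the left of $z$. On $(z,z+\delta_n/4]$ the function $g:=y-y(z)$ is positive and increasing, and $g''\geq\beta g^q$ with $\beta\approx\kappa_n/\delta_n$. Hence $(g')^2\geq\frac{2\beta}{1+q}g^{1+q}$, and integration gives
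\[
g(z+\delta_n/4)^{1-q}\geq c\beta\delta_n^2\approx\kappa_n\delta_n.
\]
On the other hand, $g\lesssim\delta_nM_n$ by \eqref{slope}. With \eqref{M}, this yields $e^{2pn}\delta_n^q\lesssim1$.
\end{proof}

\begin{proposition}\label{examples}
Let $0<q_1\leq p<1$, and let $E$ be either $[q_1,1)$ or $(q_1,1)$. There is an admissible $b$ with $\EE_b=E$ and $\II_b=(p,1)$.
\end{proposition}

\begin{proof}
\textit{Case 1: $E=[q_1,1)$.} Let $C_0:=C_0(p,q_1,\zeta)$, and choose $m$ so that $e^{-q_1\sqrt n}<n^{-C_0}$ for $n\geq m$. Take the weight \eqref{b} with
\[
\delta_n:=\exp\bigl(-2pn/q_1-\sqrt n\bigr).
\]
This sequence satisfies \eqref{width}. Lemma \ref{layer} (i) gives $q_1\in\EE_b$, so $[q_1,1)\subset\EE_b$ by Proposition \ref{mono}. If $q<q_1$, then $e^{2pn}\delta_n^q$ grows exponentially, and $q\notin\EE_b$ by Lemma \ref{layer} (ii). Lemma \ref{upper} gives $\II_b=(p,1)$.

\textit{Case 2: $E=(q_1,1)$ and $q_1<p$.} In Case 1, take $m$ so large that also $e^{2(p-q_1)m}>m^{C_0}$. Keep $\delta_n$ for $n>m$, and let $\delta_m=\tau$ vary from its previous value $\tau_0$ to $\tau_1:=e^{-2m}$. Then $b$ depends continuously on $\tau$ in the uniform norm, and so does $y_{q_1}$, by Proposition \ref{gs} (iii). By Lemma \ref{layer}, for every $\tau$ the zeros of $y_{q_1}$ in $(0,1]$ lie in the interior of $L_m$. The set of $\tau$ for which there is such a zero is closed, contains $\tau_1$, and does not contain $\tau_0$. We fix $\tau>\tau_0$ to be its minimum.

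By convexity, the zeros in $L_m$ form an interval. Suppose that this interval has an interior point $z$. Then Lemma \ref{dead} applies at $z$, with $\kappa=-b(z)$ and one small $\rho$, for all parameter values close to $\tau$. This contradicts the minimality of $\tau$. So the zero is unique, and Lemma \ref{touch} gives $\EE_b=(q_1,1)$. Again $\II_b=(p,1)$ by Lemma \ref{upper}.

\textit{Case 3: $E=(p,1)$.} Choose $Y$ symmetric about $1$, smooth and positive in $(0,1]\setminus\{\frac12\}$, and constant near $1$. We require $Y=x$ near $0$ and $Y=|x-\frac12|^{2/(1-p)}$ near $\frac12$. Then $b:=-Y''/Y^p$ is a negative constant near $\frac12$, so it is admissible. By Proposition \ref{gs} (ii), $y_p=Y$, and Lemma \ref{touch} gives $\EE_b=(p,1)$. Since $b=0$ near $0$, positive solutions are linear there. Hence $\II_b=\EE_b$.
\end{proof}

\section{Proofs of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
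Assertion (i) is Proposition \ref{mono}. By Proposition \ref{gs} (ii), $q\in\II_a$ if and only if $U_q\in\PP$. The set $\II_a$ is nonempty by Proposition \ref{one} and open by Proposition \ref{open}. By Proposition \ref{pos}, it contains $(p,1)$ whenever it contains $p$. This proves (ii). Assertion (iii) follows from Propositions \ref{gs} (iii), \ref{zero} and \ref{one}. Assertion (iv) follows from Propositions \ref{C1}, \ref{open} and \ref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Proposition \ref{pos} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). Assume (iv). Then $U_{q_n}>0$ a.e.\ for every $n$, by Proposition \ref{gs} (ii). So the set $Z$ of Proposition \ref{zero} has measure zero. By Proposition \ref{gs} (i), $a=0$ a.e.\ on $\{U_0=0\}$ and $-\Delta U_0=a$ in $\Omega$. Thus $\So(a)=U_0\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
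Inequality \eqref{stab} is part of Proposition \ref{gs}. The eigenvalue bound follows from \eqref{coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Set $q_2:=q_a$ and $q_1:=\inf\EE_a\leq q_2$. By Proposition \ref{mono}, $(q_1,1)\subset\EE_a$. If $q_1=0$, then $q_2=0$ by Theorem \ref{t2}. This proves (i).

The case $\EE_a=\II_a=(0,1)$ occurs for $a=-\Delta\phi$, where $\phi\in\PP\cap C^\infty(\Ob)$ is any function that is not superharmonic. The other cases of (ii) follow from Proposition \ref{examples}, with $p=q_2$, and Lemma \ref{red}. Assertion (iii) follows from Proposition \ref{nogap}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sing}]
Let $u$ solve $(P_s)$. The function $z:=\So(a)-u^{1+\gamma}/(1+\gamma)$ is continuous on $\Ob$ and vanishes on $\partial\Omega$. It satisfies $-\Delta z=\gamma u^{\gamma-1}|\nabla u|^2$, and this right-hand side is nonnegative and nontrivial. The strong maximum principle and Hopf's barrier give $z\geq cd$. Hence $\So(a)\in\PP$.

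Conversely, let $\So(a)\in\PP$. By Lemma \ref{anal}, the map $(\gamma,u)\mapsto-\Delta u-au^{-\gamma}\in L^s(\Omega)$ is analytic near its zero $(0,\So(a))\in\mathbb{R}\times W_D^{2,s}(\Omega)$. Its derivative there with respect to $u$ is the isomorphism $-\Delta$. The implicit function theorem gives the curve.
\end{proof}

\end{document}
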